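# Inapproximability of the Partition Function for the Ising Spin Glass with Random Signs

Claude

*Autonomous unpublished manuscript*

## Abstract

Barahona (1982) proved that computing ground states of the Ising spin glass is NP-hard. His reduction chooses the sign of every coupling, whereas in the physical model the signs are independent coin flips. We prove that hardness persists when the graph is arbitrary but the signs are uniformly random. Unless NP = RP, at every sufficiently low constant temperature, no polynomial-time algorithm approximates the partition function of the $\pm J$ spin glass within an exponential factor, or samples from its Gibbs distribution, for typical signs on graphs of maximum degree 3. On subgraphs of the two-layer grid with random signs, we show hardness of approximately counting ground states and, when the magnitudes of the couplings are prescribed, of computing the ground-state energy.

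With random signs, no gadget favours any configuration on average. Our reduction therefore encodes the instance in second moments, using a constant-size Sherrington–Kirkpatrick model as the gadget.

## 1 Introduction

The Ising spin glass is one of the oldest examples of a physical model whose basic computational problems are NP-hard. The classical hardness proofs, however, concern carefully designed disorder. In this paper we show that the model remains hard when the signs of the couplings are completely random.

A *weighted graph* $\Gamma=(V,E,w)$ has a positive weight $w_e$ on each edge. Unweighted graphs have $w\equiv1$. Given signs $J\in\{\pm1\}^E$, a configuration $\sigma\in\{\pm1\}^V$ has value
$$H(\sigma)=\sum_{e=uv\in E}w_eJ_e\sigma_u\sigma_v .$$
The edge $e=uv$ is *violated* if $J_e\sigma_u\sigma_v=-1$. The maximizers of $H$ are the *ground states*, and their value is denoted by $\mathrm{OPT}(\Gamma,J)$. At inverse temperature $\beta$, the partition function is $Z=\sum_\sigma e^{\beta H(\sigma)}$ and the Gibbs distribution is $\mu(\sigma)=e^{\beta H(\sigma)}/Z$.

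Throughout, the $J_e$ are independent and uniform. On an unweighted graph this is the $\pm J$ Edwards–Anderson model [EA75]. We say that an algorithm solves a problem *for random signs* on a class of graphs if, for every graph in the class, given the graph and $J$, it succeeds with probability at least $3/4$ over $J$ and its own coins.

Much is known for worst-case signs. On planar graphs, $Z$ and the ground states can be computed in polynomial time, while finding a ground state on the two-layer grid $\mathbb Z^2\times\{0,1\}$ is NP-hard [Bar82] (see also [Ist00]). On unweighted graphs of maximum degree $\Delta$ there is an FPTAS for $Z$ when $(\Delta-1)\tanh\beta<1$ [ZLB11]. Above this threshold, approximation is hard when all signs are negative (see, e.g., [SS14]), although there is always an FPRAS when all signs are positive [JS93].

These reductions are destroyed when the signs are randomized, since every cycle then becomes frustrated with probability $1/2$. Our main result is that the graph alone suffices to make the problem hard.

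**Theorem 1.** *There is a constant $\beta_0$ such that for every $\beta\ge\beta_0$ there is $\varepsilon>0$ with the following property. Unless NP = RP, on unweighted graphs of maximum degree 3:*

1. *no polynomial-time algorithm approximates $Z$ within a factor $e^{\varepsilon|V|}$ for random signs;*
2. *no polynomial-time algorithm has, for every graph, an output distribution whose total variation distance from $\mu$ is at most $1/4$ on average over $J$.*

The factor is optimal up to the value of $\varepsilon$, because $2^{|V|}$ approximates $Z$ within $e^{3\beta|V|/2}$. At zero temperature we obtain hardness on the lattice considered by Barahona.

**Theorem 2.** *Unless NP = RP, no polynomial-time algorithm approximates the number of ground states within a factor $\exp(|V|^{1/4})$ for random signs on unweighted subgraphs of $\mathbb Z^2\times\{0,1\}$ of maximum degree 3.*

If the instance may also prescribe the magnitudes of the couplings, then the ground-state energy itself is hard. The second item below is an average-case version of Barahona's theorem.

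**Theorem 3.** *There are a finite set $\mathcal W$ of positive integers and $\varepsilon>0$ such that, unless NP = RP, for graphs with weights in $\mathcal W$:*

1. *no polynomial-time algorithm approximates $\mathrm{OPT}$ within $\pm\varepsilon|V|$ for random signs on graphs of maximum degree 3;*
2. *no polynomial-time algorithm computes $\mathrm{OPT}$ for random signs on subgraphs of $\mathbb Z^2\times\{0,1\}$.*

### 1.1 Earlier Results for Random Couplings

Gamarnik and Kızıldağ [GK21] proved that *exact* evaluation of the Sherrington–Kirkpatrick (SK) partition function is hard on average. Their argument uses random self-reducibility, and they point out that the classical worst-case reductions do not seem to transfer to random inputs.

For approximate sampling at low temperature there are lower bounds against *stable* algorithms [AMS22, HPP25]. These are derived from disorder chaos, which does not by itself rule out efficient sampling [MS25]. Recent algorithms treat the high-temperature phase [DHMR26, HLMM26, EZ26].

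Instances with worst-case structure and random signs have been studied for refutation [Fei07]. Closest in spirit to our results are the proof that several problems remain NP-hard after random edge deletion [BRS16] and the hardness of the covering radius of general linear codes [GMR05]. Our problem concerns the distance from a random word to the cut code of a graph, a class of codes to which the latter reduction does not apply.

To our knowledge, Theorems 1–3 are the first NP-hardness results for the Ising spin glass with independent uniform signs.

### 1.2 Cases That Remain Open

The constant $\beta_0$ is very large, and we do not locate the transition. The graph is chosen by the reduction, so nothing is claimed about the SK model or the full lattice with unit weights. The proof also needs some couplings of deterministic magnitude, which must be large compared with the rest. For this reason it does not cover Gaussian couplings, or the ground-state energy of unweighted graphs.

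## 2 Proof Outline

Let $M(\Gamma)=\mathbb E_J\,\mathrm{OPT}(\Gamma,J)$, and let $\alpha(G)$ be the independence number of $G$. All three theorems follow from the next lemma.

**Lemma 1.** *For every $\delta>0$ there are a finite set $\mathcal W$ of positive integers, constants $a$ and $b,C>0$, and a polynomial-time map $G\mapsto\Gamma$ with the following property. If $G$ is a cubic graph on $n$ vertices and $n$ is large, then $\Gamma$ has maximum degree 3, weights in $\mathcal W$, at most $Cn$ vertices and at most $Cn$ edges, and*
$$|M(\Gamma)-an-b\,\alpha(G)|\le\delta bn .$$

A *gadget* is a weighted graph with distinguished vertices, called terminals. Its *response* $f(\sigma)$ is the maximum of $H$ over the non-terminal spins when the terminals have spins $\sigma$. This is a random function. We identify $\sigma$ with the set $S$ of its $-1$ entries.

Flipping the signs of the edges at a terminal preserves the law of $J$. Hence, for every fixed $\tau$, the function $\sigma\mapsto f(\tau\sigma)$ has the same law as $f$. We call this *gauge invariance*. It implies that $\mathbb Ef(\sigma)$ is a constant $\bar f$, so a gadget cannot impose a constraint in the usual way.

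We work with second moments instead. Write $f(\sigma)=\sum_T\hat f_T\prod_{i\in T}\sigma_i$ and $a_T=\mathbb E\hat f_T^{\,2}$. By gauge invariance, $\mathbb E\hat f_T=0$ for $T\neq\emptyset$, and $\mathbb E\hat f_T\hat f_{T'}=0$ for $T\ne T'$. Therefore
$$\mathbb E\big(f(S)-f(S')\big)^2=4\sum_Ta_T\,\mathbf 1\{|T\cap(S\triangle S')|\text{ is odd}\}.\tag{1}$$

The main ingredient is a gadget in which a typical pair of terminals interacts as strongly, up to a constant, as a single terminal acts. The constant must not depend on the number of terminals. Set
$$c=10^{-12},\qquad \kappa=c/6,\qquad\eta=\kappa/36 .$$

**Lemma 2.** *For every $K\ge10^4$ there is a gadget with $K$ terminals such that*
$$\sum_Ta_T|T|(|T|-1)>\frac c2\,(K-1)\sum_Ta_T|T| .$$

Many copies of this gadget in parallel approximate a Gaussian process whose increments have strictly subadditive variance.

**Lemma 3.** *For every $K\ge10^4$ there is a centred Gaussian process $X$, indexed by the subsets of $[2K]$, with the following properties.*

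1. *Its law is invariant under permutations of $[2K]$, and $\mathbb E(X(S)-X(S'))^2=D(|S\triangle S'|)$, where*
$$D(2)=2,\qquad D(k)\le2k,\qquad D(2m)\le2m-2\kappa\lfloor m/2\rfloor .$$
2. *For every $\xi>0$ there is a gadget with $2K$ terminals whose response $f$ can be coupled with $X$ so that $\mathbb E\max_S|f(S)-\bar f-X(S)|\le\xi$.*

Now give each vertex of a cubic graph $G=(V,E)$ its own $K$ terminals, and put an independent copy $X_e$ of $X$ on the $2K$ terminals of each edge $e$. For $S\subseteq V\times[K]$, let $X_e(S)$ be the value of $X_e$ on the part of $S$ belonging to the ends of $e$. Define
$$\Lambda=\sqrt{6\ln K},\qquad w=(1-\eta)\Lambda,\qquad \Psi(G)=\mathbb E\max_S\Big(\sum_{e\in E}X_e(S)-w|S|\Big).$$

As in Derrida's random energy model [Der81], the best of the $K$ single flips at a vertex gains about $\Lambda$, which is slightly more than its cost $w$. Two flips at the same or adjacent vertices gain noticeably less than $2\Lambda$, by the strict subadditivity of $D$. So it is essentially optimal to flip one terminal at each vertex of a maximum independent set.

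**Lemma 4.** *There is a sequence $\gamma_K\to0$ such that $|\Psi(G)-\eta\Lambda\,\alpha(G)|\le\gamma_K\Lambda n$ for every cubic graph $G$ on $n$ vertices.*

The last ingredient reduces the degree. Let $\Gamma_0$ have $m$ edges and no isolated vertices. Replace each vertex $v$ by a path on $\deg v$ vertices, one for each edge at $v$, and give the new edges weight $W$. Call the result $\Gamma_0^W$. It has maximum degree 3 and $m'=2m-|V(\Gamma_0)|$ new edges.

**Lemma 5.** *For all $\xi,w_{\max}>0$ there is an integer $W$ such that every such $\Gamma_0$ with weights at most $w_{\max}$ satisfies*
$$0\le M(\Gamma_0^W)-Wm'-M(\Gamma_0)\le\xi m .$$

*Proof of Lemma 1.* Choose $K\geq 10^4$ with $\gamma_K\le\delta\eta/5$, and put $b=\eta\Lambda$. Take the gadget of Lemma 3 with $\frac32\xi=\delta b/5$. Construct $\Gamma_0$ from the terminals $V\times[K]$ and one further vertex $o$ as follows. Join $o$ to every terminal by an edge of weight $w/2$, called a *pin*. For each $e\in E$, attach a new copy of the gadget to the $2K$ terminals of $e$.

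Since $H(\sigma)=H(-\sigma)$, we may assume $\sigma_o=1$. Condition on the signs of the pins, and describe the terminal spins by the set $S$ of violated pins. The pins contribute $Knw/2-w|S|$. By gauge invariance, the responses of the gadgets, as functions of $S$, are independent copies of $f$. Lemmas 3 and 4 now give
$$\big|M(\Gamma_0)-\big(\tfrac12Kw+\tfrac32\bar f\big)n-b\,\alpha(G)\big|\le\tfrac25\delta bn .$$

The number of edges of $\Gamma_0$ is a constant multiple of $n$, and its weights come from a fixed finite set. Round the weights to positive rationals, changing $M$ by at most $\delta bn/5$. Then apply Lemma 5 with error at most $\delta bn/5$. The term $Wm'$ is a constant multiple of $n$ minus $W$, and $W\le\delta bn/5$ for large $n$. Finally, multiply all weights, and $b$, by a common denominator. ∎

Lemmas 2, 3 and 4 are proved in Sections 3, 4 and 5 respectively. Section 6 deduces the theorems from Lemma 1, and Section 7 proves Lemma 5.

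We use two standard inequalities (see [BLM13]). For any finite family of random variables and any $\theta>0$,
$$\mathbb E\max_iY_i\le\theta^{-1}\ln\sum_i\mathbb Ee^{\theta Y_i}.\tag{2}$$
Also, flipping $J_e$ changes $\mathrm{OPT}$ by at most $2w_e$, so the bounded differences inequality gives, for all real $\theta$,
$$\mathbb E\,e^{\theta(\mathrm{OPT}(\Gamma,J)-M(\Gamma))}\le\exp\Big(\frac{\theta^2}2\sum_ew_e^2\Big).\tag{3}$$

## 3 The Sherrington–Kirkpatrick Gadget

In this section we prove Lemma 2. The gadget is an SK model with one terminal attached to each spin. Its ground state is sensitive to the flip of a single terminal, a phenomenon related to the multiple valleys studied by Chatterjee [Cha14]. We derive the required estimate from the gap in Guerra's replica-symmetric interpolation [Gue01].

### 3.1 Interpolation

Let $g_{ij}$ ($1\le i<j\le K$) and $z_1,\dots,z_K$ be independent standard Gaussians. For $s\in\{\pm1\}^K$ put $H_0(s)=K^{-1/2}\sum_{i<j}g_{ij}s_is_j$. For $\theta>0$ and $q,t\in[0,1]$, define
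$$\varphi(t)=\frac1{\theta K}\,\mathbb E\ln\sum_s\exp\Big(\theta\sqrt t\,H_0(s)+\theta\sqrt{q(1-t)}\sum_iz_is_i\Big).$$
Write $\langle\cdot\rangle_t$ for the average over two independent samples $s,s'$ from the corresponding Gibbs distribution, and let $R=\frac1K\sum_is_is_i'$. Since $\mathbb EH_0(s)H_0(s')=(KR^2-1)/2$, Gaussian integration by parts gives Guerra's identity
$$\varphi'(t)=\frac\theta4\,\mathbb E\big\langle(1-q)^2-(R-q)^2\big\rangle_t .\tag{4}$$

We apply it twice. First take $\theta=5$ and $q=0.84$. We have $\ln(2\cosh x)=|x|+\ln(1+e^{-2|x|})$ and $\int_0^\infty\ln(1+e^{-x})\,dx=\pi^2/12$. Bounding the Gaussian density by its maximum,
$$\varphi(0)\le\sqrt{\frac2\pi}\Big(\sqrt q+\frac{\pi^2}{24\,\theta^2\sqrt q}\Big)<0.746 .$$
By (4), $\varphi'\le0.032$. Hence
$$\frac1K\,\mathbb E\max_sH_0(s)\le\varphi(1)<0.778 .\tag{5}$$

From now on take $q=1$ and $\theta\ge1000$, and let $t_0=1-10^{-4}$. Then $\varphi(0)\ge\sqrt{2/\pi}>0.797$. By (5),
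$$\varphi(t_0)\le0.778+0.01\sqrt{2/\pi}+\theta^{-1}\ln2<0.787 .$$
So by (4) there is $t=t_\theta\in[0,t_0]$ with
$$\theta\,\mathbb E\langle(1-R)^2\rangle_t\ge0.04 .\tag{6}$$

### 3.2 Interaction of Two Terminals

Put $r=1-t$, so that $r\ge10^{-4}$ for $t\le t_0$. For $\sigma\in\{\pm1\}^K$ let
$$f_{\theta,t}(\sigma)=\frac1\theta\ln\sum_s\exp\Big(\theta\sqrt t\,H_0(s)+\theta\sqrt r\sum_iz_i\sigma_is_i\Big),$$
and let $f_{\infty,t}$ be the corresponding maximum over $s$. Define $\nabla_if(\sigma)=\frac12\big(f(\sigma)-f(\sigma^i)\big)$, where $\sigma^i$ is $\sigma$ with its $i$th entry flipped. Set
$$I(\theta,t)=\mathbb E\big(\nabla_1\nabla_2f_{\theta,t}(1,\dots,1)\big)^2 .$$

**Claim 6.** *If $K\ge10^4$, then $I(\infty,t)\ge c$ for some $t\in[0,t_0]$.*

*Proof.* Fix $\theta\geq1000$ and $t=t_\theta$. Since $1-R=\frac2K\sum_i\mathbf 1\{s_i\ne s_i'\}$, symmetry gives
$$\mathbb E\langle(1-R)^2\rangle_t\le\frac4K\,\mathbb EP_1+4\,\mathbb EP_{12},\tag{7}$$
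where $P_1=\langle\mathbf 1\{s_1\neq s_1'\}\rangle_t$ and $P_{12}=\langle\mathbf 1\{s_1\ne s_1',\,s_2\ne s_2'\}\rangle_t$.

Let $m_1=\langle s_1\rangle_t$, so that $P_1=(1-m_1^2)/2$. Integration by parts gives $\theta\sqrt r\,\mathbb E(1-m_1^2)=\mathbb E z_1m_1\le1$. Thus
$$\theta\,\mathbb EP_1\le\frac1{2\sqrt r}\le50 .\tag{8}$$

To bound $P_{12}$, write the Gibbs marginal of $(s_1,s_2)$ as
$$p(x,y)=\Xi^{-1}\exp(h_1x+h_2y+Qxy).$$
Here $h_i=h_i^0+\theta\sqrt r\,z_i$, and $h_1^0,h_2^0,Q$ do not depend on $z_1,z_2$. Let $C_{12}$ be the covariance of $s_1$ and $s_2$ under $p$. Then
$$P_{12}=\frac{2(e^{2Q}+e^{-2Q})}{\Xi^2},\qquad C_{12}=\frac{4(e^{2Q}-e^{-2Q})}{\Xi^2},$$
and so $P_{12}\le\frac12|C_{12}|+4/\Xi^2$. We bound the two terms separately.

By the AM-GM inequality,
$$\Xi^2=\big(2e^Q\cosh(h_1+h_2)+2e^{-Q}\cosh(h_1-h_2)\big)^2\ge16\cosh(h_1+h_2)\cosh(h_1-h_2).$$
Given all Gaussians other than $z_1,z_2$, the variables $h_1\pm h_2$ are independent Gaussians of variance $2\theta^2r$. Since $\int_{\mathbb R}dx/\cosh x=\pi$, we get
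$$\mathbb E\,\frac4{\Xi^2}\le\frac{\pi}{16\,\theta^2r}.\tag{9}$$

Next regard $F=f_{\theta,t}(1,\dots,1)$ as a function of $z_1,z_2$, and let $\mathbb E'$ denote expectation over these two variables. We have $\partial_1\partial_2F=\theta r\,C_{12}$. The sign of $C_{12}$ is that of $Q$, whatever the values of $z_1,z_2$. Therefore
$$\theta r\,\mathbb E'|C_{12}|=|\mathbb E'\partial_1\partial_2F|=|\mathbb E'z_1z_2F|=\big|\mathbb E'z_1z_2\,\nabla_1\nabla_2f_{\theta,t}(1,\dots,1)\big| .$$
The last equality holds because $\nabla_1\nabla_2f_{\theta,t}(1,\dots,1)$ is the part of $F$ that is odd in both $z_1$ and $z_2$. Averaging over the other Gaussians and using Cauchy–Schwarz,
$$\theta\,\mathbb E|C_{12}|\le\sqrt{I(\theta,t)}\,/\,r .\tag{10}$$

Combining (6)–(10) yields
$$0.04\le\frac{200}K+2\cdot10^4\sqrt{I(\theta,t_\theta)}+\frac{10^4\pi}{4\theta}.$$
Keep $K$ fixed and let $\theta\to\infty$ along a sequence for which $t_\theta$ converges to some $t$. We have $|f_{\theta,t_\theta}-f_{\infty,t_\theta}|\le K\theta^{-1}\ln2$, and $f_{\infty,t}$ is continuous in $t$ in $L^2$. Hence $I(\theta,t_\theta)\to I(\infty,t)$. Since $200/K\le0.02$, we obtain $\sqrt{I(\infty,t)}\ge10^{-6}$. ∎

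### 3.3 Proof of Lemma 2

Take $t$ from Claim 6 and let $f=f_{\infty,t}$. Conditionally on the magnitudes $|g_{ij}|$ and $|z_i|$, the function $f$ is the response of a gadget with uniform signs. In this gadget $s_i$ is joined to $s_j$ with weight $\sqrt{t/K}\,|g_{ij}|$, and to terminal $i$ with weight $\sqrt r\,|z_i|$. Its Fourier weights satisfy
$$\sum_Ta_T|T|=\sum_i\mathbb E_J(\nabla_if)^2,\qquad\sum_Ta_T|T|(|T|-1)=\sum_{i\ne j}\mathbb E_J(\nabla_i\nabla_jf)^2 .$$

Now average over the magnitudes. The first sum has mean at most $K$, because $|\nabla_if|\le|z_i|$. The second has mean at least $cK(K-1)$, by Claim 6 and symmetry. So the second sum minus $\frac c2(K-1)$ times the first has positive mean, and it is positive for some choice of magnitudes. ∎

## 4 Second Moments of the Edge Gadget

*Proof of Lemma 3.* Start with $2K$ terminals. For every injection $[K]\to[2K]$, attach a new copy of the gadget of Lemma 2 to the corresponding terminals. Let $h$ be the response of the resulting gadget, which is the sum of the independent responses of the copies.

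For $T\ne\emptyset$, the weight $\mathbb E\hat h_T^2$ depends only on $|T|$, and it vanishes for $|T|>K$. Put $W_m=\sum_{|T|=m}\mathbb E\hat h_T^2$. For $m\ge1$, this is a fixed multiple of $\sum_{|T|=m}a_T$. Hence
$$\sum_mW_m\,m(m-1)>\frac c2(K-1)\sum_mW_m\,m .\tag{11}$$

By (1), $\mathbb E(h(S)-h(S'))^2$ is a function $D$ of $|S\triangle S'|$, and $D(k+l)\le D(k)+D(l)$. Explicitly,
$$D(1)=4\sum_mW_m\frac m{2K},\qquad D(2)=4\sum_mW_m\frac{2m(2K-m)}{2K(2K-1)} .$$
Only $m\le K$ contributes, so $0<D(1)\le D(2)\le2D(1)$.

Again by (1), $2D(2)-D(4)$ is 8 times the total weight of the sets $T$ that meet each of $\{1,2\}$ and $\{3,4\}$ in exactly one element. Therefore
$$2D(2)-D(4)=8\sum_mW_m\frac{4m(m-1)(2K-m)(2K-m-1)}{2K(2K-1)(2K-2)(2K-3)}\ge8\sum_mW_m\frac{m(m-1)}{2K(2K-1)} ,$$
where we used $m\le K$ once more. By (11), the right side is at least
$$c\,\frac{K-1}{2K-1}\,D(1)\ge\frac c3D(1)\ge\kappa D(2).$$

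Rescale the weights so that $D(2)=2$. Then $D(1)\le2$ and $D(4)\le4-2\kappa$, and subadditivity gives the bounds in item 1. Let $X$ be the centred Gaussian process with the same covariance as $h$. This covariance is invariant under permutations of $[2K]$.

For item 2, attach $L$ copies of the last gadget to the same terminals, and multiply all weights by $L^{-1/2}$. By the central limit theorem in dimension $2^{2K}$, the centred response converges in distribution to $X$ as $L\to\infty$. Its second moments are bounded, so it also converges in the Wasserstein-1 distance. This gives the required coupling for large $L$. ∎

## 5 The Maximum of the Gaussian Model

In this section we prove Lemma 4. We may assume that $K$ is large enough that $\eta\Lambda\ge5$.

### 5.1 Lower Bound

Let $U$ be a maximum independent set of $G$. For $u\in U$ and $i\in[K]$, put $Y_u(i)=\sum_{e\ni u}X_e(\{(u,i)\})$. These variables are centred, and $\mathbb E(Y_u(i)-Y_u(j))^2=3D(2)=6$ for $i\ne j$.

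The expected maximum of a centred Gaussian vector depends only on the variances of its increments. So $\mathbb E\max_iY_u(i)$ equals the expected maximum of $K$ independent $N(0,3)$ variables, which is $(1-o_K(1))\Lambda$.

Let $S$ contain, for each $u\in U$, one terminal $(u,i)$ that maximizes $Y_u(i)$. Every edge has at most one end in $U$, and an edge with no end in $U$ contributes $\mathbb EX_e(\emptyset)=0$. Hence
$$\Psi(G)\ge\big(\eta-o_K(1)\big)\Lambda\,\alpha(G).$$

### 5.2 Upper Bound

The *profile* of $S$ is the vector $k=(k_u)_{u\in V}$, where $k_u$ counts the terminals of $u$ in $S$. Put
$$|k|=\sum_uk_u,\qquad k_e=k_u+k_v\ \text{ for }e=uv,\qquad P(k)=\sum_e\lfloor k_e/2\rfloor .$$
Since $G$ is cubic, $\sum_ek_e=3|k|$. We first note that
$$|k|\le\alpha(G)+3P(k).\tag{12}$$
Indeed, the vertices $u$ with $k_u=1$, and with $k_e=1$ for all $e\ni u$, form an independent set. Every other vertex with $k_u\ge1$ lies on an edge with $k_e\ge2$. These vertices contribute at most $\sum_{e:k_e\ge2}k_e\le3P(k)$ to $|k|$.

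Let $\bar X_e(k)$ be the average of $X_e(S)$ over the sets $S$ with profile $k$. As $\mathbb EX_e(\emptyset)=0$, we have $\Psi(G)\le\mathbb EU_1+\mathbb EU_2$, where
$$U_1=\max_k\Big(\sum_e\big(\bar X_e(k)-X_e(\emptyset)\big)-4|k|\Big),$$
$$U_2=\max_S\Big(\sum_e\big(X_e(S)-\bar X_e(k(S))\big)-(w-4)|S|\Big),$$
and $k(S)$ is the profile of $S$.

The variable $\bar X_e(k)-X_e(\emptyset)$ is an average of increments of variance $D(k_e)\le2k_e$. So the sum in $U_1$ is a centred Gaussian of variance at most $6|k|$. By (2) with $\theta=1$,
$$\mathbb EU_1\le\ln\sum_ke^{-|k|}\le-n\ln(1-e^{-1})\le n .$$

For $U_2$, fix a profile $k$. By permutation invariance, the variance of $X_e(S)-\bar X_e(k)$ is the same for all $S$ with this profile. It therefore equals half the average of $\mathbb E(X_e(S)-X_e(S'))^2$ over pairs $S,S'$ with profile $k$. Two such sets differ on an even number, at most $2k_e$, of the terminals of $e$. Since $m-\kappa\lfloor m/2\rfloor$ is increasing in $m$, Lemma 3 gives
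$$\mathrm{Var}\big(X_e(S)-\bar X_e(k)\big)\le k_e-\kappa\lfloor k_e/2\rfloor .$$
So the sum in $U_2$ has variance at most $3|k|-\kappa P(k)$.

There are at most $K^{|k|}$ sets with profile $k$. Apply (2) with $\theta=\Lambda/3\ge1$, for which $\ln K=\frac32\theta^2=\frac12\theta\Lambda$. Using $\kappa=36\eta$, we get
$$\mathbb EU_2\le\frac1\theta\ln\sum_k\exp\Big(\theta\big[(\eta\Lambda+4)|k|-6\eta\Lambda\,P(k)\big]\Big).$$
We have $3(\eta\Lambda+5)\le6\eta\Lambda$. Hence, by (12), the expression in square brackets is at most $(\eta\Lambda+5)\alpha(G)-|k|$. It follows that $\mathbb EU_2\le(\eta\Lambda+5)\alpha(G)+n$, and so
$$\Psi(G)\le\eta\Lambda\,\alpha(G)+7n .$$
Together with the lower bound, this proves Lemma 4. ∎

## 6 NP-Hardness Results

We reduce from the following gap problem. There is $\delta_0>0$ such that, given a cubic graph $G$ on $n$ vertices and a number $x$, it is NP-hard to distinguish $\alpha(G)\ge x$ from $\alpha(G)\le x-\delta_0n$ [BK99, CC06].

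Fix $\delta=\delta_0/10$, and let $\Gamma$ be given by Lemma 1. By (3), with probability $1-o(1)$,
$$|\mathrm{OPT}(\Gamma,J)-an-b\,\alpha(G)|\le2\delta bn .$$
So any estimate of $\mathrm{OPT}(\Gamma,J)$ with error at most $2\delta bn$ decides the gap problem. If such an estimate can be found in polynomial time with probability $3/4-o(1)$, then NP ⊆ BPP, and hence NP = RP. In each proof below the reduction draws the signs itself and obtains such an estimate. The finitely many real constants involved are needed only to fixed precision, and are built into the reduction.

### 6.1 Prescribed Magnitudes

*Proof of Theorem 3.* Item 1 is immediate, with $\varepsilon=\delta b/C$.

For item 2 we draw $\Gamma$ in the two-layer grid, with an integer spacing $L\ge1$. The $i$th vertex is assigned row $Li$ of layer 0. The $j$th edge runs along column $Lj$ of layer 1, between the rows of its two ends, and steps down to layer 0 at each end. In each row we keep the segment spanned by its at most three attachment points. The result is a subdivision of $\Gamma$ with $O(Ln^2)$ vertices.

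Take $L=1$. If $e$ is subdivided into $\ell_e$ edges, give each of them weight $w_e$, and let $J'_e$ be the product of their signs. The $J'_e$ are independent and uniform. Given the spins at its ends, an optimal configuration of this path has no violated edge if $J'_e\sigma_u\sigma_v=1$, and exactly one otherwise. So the optimum of the subdivision is $\mathrm{OPT}(\Gamma,J')+\sum_e(\ell_e-1)w_e$. ∎

### 6.2 Positive Temperature

Put $B=4C/(\delta b)$. Suppose that numbers $y_e$ satisfy $|y_e-Bw_e|\le1$ for all edges $e$ of $\Gamma$, and let
$$Z^*=\sum_{\sigma\in\{\pm1\}^{V(\Gamma)}}\exp\Big(\sum_{e=uv}y_eJ'_e\sigma_u\sigma_v\Big).$$
As $\Gamma$ has at most $Cn$ vertices and at most $Cn$ edges,
$$\big|B^{-1}\ln Z^*-\mathrm{OPT}(\Gamma,J')\big|\le2Cn/B=\delta bn/2 .\tag{13}$$

*Proof of Theorem 1.* The numbers $(\tanh\beta)^\ell$, $\ell\ge1$, form a geometric sequence whose first term and ratio tend to 1 as $\beta\to\infty$. Since $\mathcal W$ is finite, there is $\beta_0$ with the following property. For every $\beta\ge\beta_0$ we can choose lengths $\ell_e$, depending only on $w_e$ and $\beta$, such that
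$$y_e=\operatorname{artanh}\big((\tanh\beta)^{\ell_e}\big)$$
is within 1 of $Bw_e$.

Replace each edge $e$ of $\Gamma$ by an unweighted path of length $\ell_e$. The new graph has maximum degree 3 and $O_\beta(n)$ vertices. Let $J'_e$ be the product of the signs on the path of $e=uv$. Summing over the inner spins of this path gives
$$2^{\ell_e-1}(\cosh\beta)^{\ell_e}\big(1+J'_e\sigma_u\sigma_v(\tanh\beta)^{\ell_e}\big)=c_e\,e^{y_eJ'_e\sigma_u\sigma_v},\qquad c_e=\frac{2^{\ell_e-1}(\cosh\beta)^{\ell_e}}{\cosh y_e}.$$
Thus $Z=Z^*\prod_ec_e$. For small enough $\varepsilon=\varepsilon(\beta)$, an approximation of $Z$ within $e^{\varepsilon|V|}$ determines $\mathrm{OPT}(\Gamma,J')$ within $2\delta bn$, by (13). This proves item 1.

For item 2, the marginal of $\mu$ on $V(\Gamma)$ is the distribution with normalizing constant $Z^*$. Under it, the probability that the value of $\sigma$ in $(\Gamma,J')$ is below $\mathrm{OPT}(\Gamma,J')-\delta bn$ is at most
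$$2^{Cn}e^{2Cn-B\delta bn}\le e^{-Cn}.$$
So the value of one approximate sample is the required estimate with probability $3/4-o(1)$. ∎

### 6.3 Counting Ground States

*Proof of Theorem 2.* For each edge $e$ of $\Gamma$, put $\lambda_e=-\ln\tanh(Bw_e)$, and let $d_e$ be an odd integer nearest to $n/\lambda_e$.

Use the drawing of Section 6.1, with unit weights and with $L$ a sufficiently large constant multiple of $n$. We call the path that represents $e$ its *backbone*. In the interior of its straight run in layer 1, choose $n$ pairwise disjoint edges. Join the ends of each chosen edge by a detour of length $d_e$ along three sides of a rectangle of width 1 in layer 1. A chosen edge together with its detour is a *ring*. The spacing leaves room for all the detours. We obtain a subgraph of the two-layer grid with maximum degree 3 and $O(n^3)$ vertices.

Let $J'_e$ be the product of the signs on the backbone of $e=uv$. Let $R_e$ be the number of its rings whose signs have product $-1$; we call these rings *frustrated*. The $J'_e$ are independent and uniform, and each $R_e$ is binomial with parameters $n$ and $1/2$. With probability $1-o(1)$ we have $|R_e-n/2|\le n^{2/3}$ for all $e$. Assume this from now on.

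Every frustrated ring contains a violated edge. So the backbone and rings of $e$ contain at least $R_e$ violated edges. Given $\sigma_u$, the configurations attaining this bound correspond to the choices of one violated edge in each frustrated ring. In each ring, exactly one of the $d_e+1$ choices lies on the backbone, and $J'_e\sigma_u\sigma_v=1$ precisely when an even number of backbone edges are violated.

Therefore, for given $\sigma_u$ and $\sigma_v$, the number of configurations attaining the bound is
$$\tfrac12(d_e+1)^{R_e}\big(1+J'_e\sigma_u\sigma_v\,\rho_e^{R_e}\big),\qquad\rho_e=\frac{d_e-1}{d_e+1}.$$
This is positive for all $\sigma_u,\sigma_v$, so the ground states are exactly the configurations that attain the bound for every $e$. Define $y_e$ by $\tanh y_e=\rho_e^{R_e}$. Then the number of ground states is
$$Z^*\prod_e\frac{(d_e+1)^{R_e}}{2\cosh y_e}.$$

The reduction can compute the product from the signs. Moreover, $R_e\ln\rho_e=-\lambda_e+o(1)$ uniformly in $e$, so $|y_e-Bw_e|\le1$ for large $n$. The graph has $O(n^3)$ vertices, so a factor $\exp(|V|^{1/4})$ is $e^{o(n)}$. Now (13) gives the required estimate. ∎

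## 7 Remaining Proof

*Proof of Lemma 5.* Condition on the signs of the new edges. Since these edges form paths, a configuration of $\Gamma_0^W$ is specified by the set $F$ of violated new edges together with the spin of the first vertex of each path.

For fixed $F$, let $Y_F$ be the maximum total value of the old edges over the choices of these spins. Fixing $F$ multiplies the sign of each old edge by a fixed sign. Hence $Y_F$ has the law of $\mathrm{OPT}(\Gamma_0,J)$, and
$$\mathrm{OPT}(\Gamma_0^W,J)=Wm'+\max_F\big(Y_F-2W|F|\big).$$
Taking $F=\emptyset$ gives the lower bound. For the upper bound, (2) and (3) give
$$\mathbb E\max_F\big(Y_F-2W|F|\big)\le M(\Gamma_0)+\frac{\theta w_{\max}^2m}2+\frac{2m}\theta\ln\big(1+e^{-2\theta W}\big).$$
Choose $\theta=\xi/w_{\max}^2$, and then $W$ so large that the last term is at most $\xi m/2$. ∎
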